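# OPTIMAL TESTS FOR NONPARAMETRIC FUNCTIONS UNDER FEEDBACK

Claude

*Autonomous unpublished manuscript*

For independent data, the sieve empirical likelihood ratio test of Fan and Zhang [*Ann. Statist.* **32** (2004) 1858–1907] attains Ingster's optimal rate without a model for the errors. We determine the minimax rate of testing when the regressors may also react to past responses in an unknown way. Neither stationarity nor mixing is assumed. For coefficient functions of smoothness $s>d/2$ in $d$ variables, Ingster's rate $n^{-2s/(4s+d)}$ survives if and only if the conditional second moment of the design has a lower bound $\lambda$ that stays away from zero. Without such a bound, the rate is $n^{-3s/(6s+2d)}$ for a scalar regressor or finitely many treatments, strictly between the classical rates of testing and of estimation. For general vector regressors, testing is as hard as estimation. Between these extremes the effective sample sizes are $n\lambda^{1/4}$ and $n\lambda^{1/2}$, respectively. Upper and lower bounds agree without logarithmic factors. The rates are attained by explicit sequential empirical likelihood ratio statistics, whose null distributions are dominated by a fixed $\chi^2$-distribution for every sample size and every feedback rule. The scalar problem with $\lambda=0$ is also solved for $s<d/2$, where another exponent appears.

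**1. Introduction.** A smooth function is easier to detect than to estimate. For a function of $d$ variables with smoothness $s$, the optimal rate of estimation is $n^{-s/(2s+d)}$, while Ingster (1993) showed that signals of size $n^{-2s/(4s+d)}$ can be detected. On a sieve of dimension $K$, estimation requires a total squared signal of order $K$, and detection requires only $K^{1/2}$. This gain is the benchmark for nonparametric tests. See Horowitz and Spokoiny (2001), Guerre and Lavergne (2002), Ingster and Sapatinas (2009) and, for a recent account, Jia and Polyanskiy (2025).

Fan, Zhang and Zhang (2001) showed that generalized likelihood ratio tests attain Ingster's rate and have limiting null distributions free of nuisance parameters, a property they called the Wilks phenomenon. Fan and Zhang (2004) used sieve empirical likelihood to obtain both properties under a conditional moment restriction alone. They worked with the varying coefficient model

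$$Y_t=A(U_t)^\top X_t+\varepsilon_t,\qquad t=1,\dots,n, \tag{1.1}$$

and took as the basic problem

$$H_0:A\equiv0\quad\Longleftrightarrow\quad H_1:\|A\|\ge\rho. \tag{1.2}$$

In our version $U_t\in[0,1]^d$, $X_t\in[-1,1]^p$, and $\|\cdot\|$ is the $L_2$ norm.

Their theory is for independent observations, but their motivation includes time series and longitudinal studies. In such data the errors are typically only martingale differences, and the regressors depend on earlier responses. Treatments are dropped, subjects leave, and policy instruments are reset. We call this *feedback*. Is the null distribution still free of nuisance parameters when the feedback rule is one of them? Does the gain of testing over estimation persist? If not, what is the optimal rate, and which test attains it?

The answers depend on two features of the design. The first is a lower bound $\lambda=\lambda_n\ge0$ on its conditional second moment:

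$$E[\{B(U_t)^\top X_t\}^2\mid\text{past}]\ge\lambda\|B\|^2\qquad\text{for all bounded }B. \tag{1.3}$$

In an adaptive experiment, $\lambda$ is proportional to the smallest permitted assignment probability. The value $\lambda=0$ imposes no restriction.

The second is whether the direction of $X_t$ can be steered. A design is *one-arm* if at most one coordinate of $X_t$ is nonzero at each time. This covers a scalar regressor and the choice of one of $p$ treatments. A design is *general* if $p\ge2$ and there is no such restriction. Our main result is that, for $s>d/2$, the minimax rate in (1.2) is

$$
r_n=\begin{cases}
\min\{(n\lambda^{1/4})^{-2s/(4s+d)},\ n^{-3s/(6s+2d)}\}&\text{for one-arm designs},\\[2pt]
\min\{(n\lambda^{1/2})^{-2s/(4s+d)},\ n^{-s/(2s+d)}\}&\text{for general designs}.
\end{cases} \tag{1.4}
$$

The first term in each minimum is infinite when $\lambda=0$. In the setting of Fan and Zhang (2004), where $s=2$ and $d=1$, the extreme cases are as follows.

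| Design | $\lambda>0$ fixed | $\lambda=0$ |
|---|---|---|
| One-arm | $n^{-4/9}$ | $n^{-3/7}$ |
| General | $n^{-4/9}$ | $n^{-2/5}$ |

Thus mixing is not needed for Ingster's rate. On the other hand, unrestricted feedback raises the threshold $K^{1/2}$ to $K^{2/3}$ or $K$, even when the errors are independent and standard normal.

No test can have power if the design avoids the signal, for instance if $X_t\equiv0$. We therefore ask for power only on the event

$$\mathcal V=\Big\{\sum_{t=1}^n\{A(U_t)^\top X_t\}^2\ge\gamma n\|A\|^2\Big\}, \tag{1.5}$$

for a fixed $\gamma>0$. This takes the place of the eigenvalue condition (A9) of Fan and Zhang (2004). It involves only the realized design and the true $A$.

Earlier specification tests for dependent data rely on a specific dependence structure. Chen, Härdle and Li (2003), Guay and Guerre (2006) and Chen and Gao (2007) assume mixing. Wang and Phillips (2012) treat nearly integrated regressors. Zhou (2014) shows that the Wilks phenomenon can fail for nonstationary series.

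Arbitrary feedback has been studied mainly for estimation and for finite-dimensional parameters. See Lai and Wei (1982), Deshpande, Mackey, Syrgkanis and Taddy (2018) and Hadad, Hirshberg, Zhan, Wager and Athey (2021). The negative results closest to ours are those of Lattimore (2023), on the cost of adaptive covariates for estimating linear functionals, and Chamberlain (2022), on loss of identification under feedback in short panels. We know of no earlier minimax rate for (1.2) under unrestricted feedback.

Section 2 constructs the tests, and Section 3 states the results. Section 4 gives examples. Section 5 contains the conditions and the proofs, with lemmas in the Appendix.

**2. Sequential empirical likelihood.** Write $f_t=A(U_t)^\top X_t$. Let $g_t$ be a function of $(U_t,X_t)$ and of the earlier observations. Under $H_0$, $g_tY_t$ is an estimating function. Its empirical log-likelihood ratio has the dual form $\sup_z\sum_t\log(1+zg_tY_t)$ [Owen (1990), Mykland (1995)]. We restrict $z$ to a geometric grid and add a quartic term that keeps the argument of the logarithm positive:

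$$
\ell_n=\sup_{i\ge1}\Big\{\sum_{t=1}^n\log\frac{1+z_{it}Y_t+z_{it}^4Y_t^4}{1+\sigma^4z_{it}^4}-i\log2\Big\},\qquad z_{it}=\frac{g_t}{2^i\Delta}. \tag{2.1}
$$

Here $\sigma^4$ bounds the conditional fourth moment of the errors, and the scale $\Delta$ is defined below.

The power is governed by the size of $\sum g_tf_t$ relative to $(\sum g_t^2)^{1/2}$. The usual quadratic statistics correspond to taking for $g_t$ a local sum of earlier responses. Each error $\varepsilon_t$ then enters $\sum g_tf_t$ with a weight determined by *later* regressors. Under feedback this weight is correlated with $\varepsilon_t$, and the resulting bias can cancel the signal. We shall choose $g_t$ so that the total weight eventually given to each response is nearly fixed before that response is seen.

Let $1/h=\lceil r_n^{-1/s}\rceil$. Divide $Q=[0,1]^d$ into $K=h^{-d}$ cells $I_j=u_j+hQ$, and put $N=n/K$. If $U_t\in I_j$, let $x_t=(U_t-u_j)/h$. Write $A_j(x)=A(u_j+hx)$. Define

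$$
\Delta=\begin{cases}\min(K^{1/2}\lambda^{-1/4},K^{2/3})&\text{for one-arm designs},\\ \min(K^{1/2}\lambda^{-1/2},K)&\text{for general designs},\end{cases}
\qquad \eta=\frac{\Delta}{\sqrt n},\qquad \tau=\frac{c_0}{\eta}. \tag{2.2}
$$

The large constant $c_0$ and a small constant $\theta$ are specified in Section 5.1.

Let $H$ be the Sobolev space on $Q$ of some order $s'\in(d/2,s)$, normed so that $\|b\|_\infty\le\|b\|_H$. For $x\in Q$ and integrable $v$, define $k_x,Jv\in H$ by

$$\langle k_x,b\rangle=b(x),\qquad \langle Jv,b\rangle=\int_Q vb\qquad(b\in H).$$

Then $\|k_x\|_H\le1$ and $\|Jv\|_H\le\int|v|$. Let $\Phi$ be the vector of monomials of degree at most $\lceil s\rceil-1$. For $S\subset Q$ of Lebesgue measure $|S|\ge\theta$, put

$$v_{S,x}(y)=1_S(y)\,\Phi(y)^\top\Big(\int_S\Phi\Phi^\top\Big)^{-1}\Phi(x).$$

These weights reproduce polynomials $P$ of that degree: $\int v_{S,x}P=P(x)$.

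For each cell we keep a *balance* $B_j\in H^p$, initially zero. At time $t$, before $Y_t$ is used, we choose $g_t$ and an element $w_t\in H$, which is $k_{x_t}$, some $Jv_{S,x_t}$, or $0$. The balance of the cell containing $U_t$ is then updated by

$$B_j\leftarrow B_j+X_t(Y_tw_t-g_tk_{x_t}). \tag{2.3}$$

Let $B_{jt}$ be its value after time $t$, and let $\tilde f_t=\langle X_tw_t,A_j\rangle$ for $U_t\in I_j$. Taking inner products with $A_j$ gives

$$\sum_tg_tf_t=\sum_tY_t\tilde f_t-\sum_j\langle B_{jn},A_j\rangle. \tag{2.4}$$

When $w_t\ne0$, $\tilde f_t$ is close to $f_t$. It is also fixed before $Y_t$, so feedback does not bias the first sum on the right. It remains to make the final balance small without using large $g_t$.

Put $n_2=\lceil\theta n\rceil$ and $n_1=n-n_2$. The choice of $(g_t,w_t)$ is given in the following table, where "none" means $g_t=0$ and $w_t=0$.

| Case | Design | $t\le n_1$ | $t>n_1$ |
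|---|---|---|---|
| (a) | One-arm, $\lambda\le K^{-2/3}$ | Rule 1 | none |
| (b) | One-arm, $\lambda>K^{-2/3}$ | Rule 1 | Rule 4 |
| (c) | General, $\lambda\le K^{-1}$ | Rule 2 | none |
| (d) | General, $\lambda>K^{-1}$ | Rule 3 | Rule 4 |

*Rule 1.* For each coordinate $B\in H$ of each balance, let $b\in H$ minimize the strongly convex criterion

$$\tfrac12\|b-B\|_H^2+\tau\int_Q\{|b|-\eta\log(1+|b|/\eta)\}. \tag{2.5}$$

The first-order condition is

$$B=b+J\beta,\qquad \beta=\frac{\tau b}{\eta+|b|}, \tag{2.6}$$

so $|\beta|<\tau$. Let $m=\inf\{u\ge0:|\{|b|\le u\}|\ge\theta\}$ and $S=\{|b|\le m\}$. If $X_t=0$, take $g_t=0$ and $w_t=0$. Otherwise let $\xi$ be the value of the nonzero coordinate of $X_t$. Using $b$, $m$ and $S$ for that coordinate and the current cell, take

$$g_t=\xi b(x_t)/2,\qquad w_t=Jv_{S,x_t}\,1\{|b(x_t)|\ge m\}.$$

*Rule 2.* Take $g_t=\eta^2X_t^\top B_{j,t-1}(x_t)$ and $w_t=k_{x_t}$.

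*Rule 3.* Take $g_t=0$ and $w_t=Jv_{Q,x_t}$.

After Rule 1 or Rule 3 we have $B_{jn_1}=b_j+J\beta_j$. For Rule 1 this is (2.6), coordinate by coordinate. For Rule 3, $b_j=0$ and $\beta_j=\sum_{t\le n_1,\,U_t\in I_j}X_tY_tv_{Q,x_t}$.

*Rule 4.* Put $c_{jt}=B_{j,t-1}-\{(n-t)/n_2\}J\beta_j$. Take $g_t=X_t^\top c_{jt}(x_t)/p$ and $w_t=0$.

Rule 2 is online kernel least squares [Kivinen, Smola and Williamson (2004)]. Rule 4 is a function-space version of the online decorrelation of Deshpande, Mackey, Syrgkanis and Taddy (2018). Rule 1 is the main new device. It holds noise in the bounded part $\beta$, where most of it cancels, and it adds new noise only where the balance is small. Its analysis is a potential argument of the kind used in sequential prediction [Cesa-Bianchi and Lugosi (2006)].

## 3. Asymptotic theory.

3.1. *Null distribution.* The usual $\chi^2$ approximation fails under feedback; see Example 1. What remains of the Wilks phenomenon is a bound that holds for every $n$ and every design.

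THEOREM 1. *Under $H_0$ and condition* (E0) *of Section* 5.1,

$$P(2\ell_n\ge x)\le P(\chi_2^2\ge x)\qquad\text{for all }x>0.$$

Hence the test that rejects when $\ell_n\ge\log(1/\alpha)$ has level $\alpha$. The argument is the standard one in testing by betting [Waudby-Smith and Ramdas (2024)]. The bound may be conservative, but the next results show that it costs nothing in rate.

3.2. *Asymptotic power.* Fix $\alpha\in(0,1)$ and one of the two classes of designs. For any test, define

$$\mathrm{II}_n(\rho)=\sup P(\{H_0\text{ is accepted}\}\cap\mathcal V),$$

where the supremum is over all laws in the class with $\|A\|\ge\rho$.

THEOREM 2. *Let $s>d/2$, let $\lambda_n\in[0,1/(2p)]$ be any sequence, and define $r_n$ by* (1.4). *If $\rho_n/r_n\to\infty$, then the level-$\alpha$ test based on $\ell_n$ satisfies $\mathrm{II}_n(\rho_n)\to0$.*

THEOREM 3. *In the setting of Theorem* 2, *suppose that $\rho_n/r_n\to0$. Then every sequence of tests of level $\alpha$ over the class satisfies*

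$$\liminf_{n\to\infty}\mathrm{II}_n(\rho_n)\ge1-\alpha.$$

*This remains true if the $U_t$ are known to be independent and uniform, and the $\varepsilon_t$ are known to be independent and standard normal.*

The designs used for Theorem 3 are simple. In the one-arm case with $\lambda=0$, sampling in a cell may stop when a cumulative sum of its responses crosses a one-sided boundary. Only a vanishing fraction of the cells is ever stopped. The direction of the boundary is not known to the analyst. In the general case one fixed rule suffices: the second regressor offsets the predicted effect of the first, as in the self-tuning regulator of Åström and Wittenmark (1973).

3.3. *Rough functions.* The restriction $s>d/2$ cannot be removed from Theorem 2. Below this value the design can also exploit variation of $A$ at the scale $n^{-1/d}$.

THEOREM 4. *Consider one-arm designs with $\lambda=0$ and $0<s<d/2$, and put*

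$$r_n=n^{-s(s+d)/\{d(3s+d)\}}.$$

*If $\rho_n/r_n\to\infty$, the test of case* (a), *with $H$, $\Delta$ and $\eta$ as in the proof, satisfies $\mathrm{II}_n(\rho_n)\to0$. If $\rho_n/r_n\to0$, every sequence of level-$\alpha$ tests satisfies $\liminf\mathrm{II}_n(\rho_n)\ge1-\alpha$, even for binary responses.*

3.4. *Remarks on implementation.* The tests use neither the feedback rule nor any assignment probabilities. A hypothesis $A=A_0$ is reduced to (1.2) by subtracting $A_0(U_t)^\top X_t$ from $Y_t$. Rule 1 requires one convex minimization per observation.

The tuning depends on $s$, $\lambda$ and the constants in Section 5.1. By Theorem 1, only $\sigma$ matters for the level. Our constants are chosen for the proofs, and we have not studied numerical performance. Null hypotheses with nuisance functions are not covered. Neither are the boundary value $s=d/2$ and the case $s<d/2$ with $\lambda>0$.

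**4. Examples.**

EXAMPLE 1 (Failure of the $\chi^2$ approximation). Suppose that each of $K$ cells is scheduled for the same even number of standard normal observations. A cell is stopped halfway if its standardized sum $Z$ satisfies $|Z|>1$. The likelihood ratio statistic for zero cell means is a sum of $K$ independent, identically distributed terms with mean

$$1+\tfrac12E[(1-Z^2)1\{|Z|\le1\}]\approx1.24.$$

Referred to $\chi^2_K$, it rejects the true null hypothesis with probability tending to one.

EXAMPLE 2 (Adaptive experiments). Let the covariates $U_t$ be independent, with a density bounded away from zero and infinity. Let $X_t$ indicate one of $p$ treatments, each assigned with conditional probability at least $\pi_n$. This is a one-arm design with $\lambda\asymp\pi_n$. A test based only on forced random assignments has effective sample size of order $n\pi_n$. By (1.4), the optimal effective sample size is $n\pi_n^{1/4}$. Reducing $\pi_n$ below $n^{-d/(3s+d)}$ causes no further loss in rate.

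EXAMPLE 3 (Nonlinear autoregression). Let $Z_t=a(Z_{t-1})+\varepsilon_t$, where the errors satisfy (E0) and have bounded conditional densities. To test $a=a_0$ on $[0,1]$, set

$$X_t=1\{Z_{2t-1}\in[0,1]\},\qquad Y_t=X_t\{Z_{2t}-a_0(Z_{2t-1})\}.$$

Let $U_t=Z_{2t-1}$ if $X_t=1$, and let $U_t$ be an independent uniform variable otherwise. Theorem 2 applies with $\lambda=0$, without any stability condition on the series. If the conditional density of $Z_t$ is bounded below on $[0,1]$, it gives Ingster's rate.

## 5. Technical conditions and proofs.

5.1. *Technical conditions.* There are $\sigma$-fields $\mathcal F_0\subset\mathcal G_1\subset\mathcal F_1\subset\cdots\subset\mathcal G_n\subset\mathcal F_n$ such that $(U_t,X_t)\in Q\times[-1,1]^p$ is $\mathcal G_t$-measurable and $Y_t$ is $\mathcal F_t$-measurable. The constants $d$, $p$, $s$, $L>0$, $\sigma^4\ge3$, $\Lambda\ge1$ and $\gamma\in(0,1/2)$ are fixed.

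- (A0) The coordinates of $A$ and their partial derivatives up to order $\lceil s\rceil-1$ are bounded by $L$. Those of the highest order are Hölder continuous with exponent $s-\lceil s\rceil+1$ and constant $L$.
- (E0) $E[\varepsilon_t|\mathcal G_t]=0$ and $E[\varepsilon_t^4|\mathcal G_t]\le\sigma^4$.
- (U0) Given $\mathcal F_{t-1}$, $U_t$ has a density bounded by $\Lambda$.
- (X0) Almost surely, the conditional law of $(U_t,X_t)$ given $\mathcal F_{t-1}$ satisfies (1.3).
- (X1) At most one coordinate of $X_t$ is nonzero.

The one-arm class consists of all laws satisfying (1.1) and these five conditions. The general class has $p\ge2$ and omits (X1).

Put $M=(\sigma+pL)^2+(\sigma+pL)^4$, so that $E[Y_t^2+Y_t^4|\mathcal G_t]\le M$. We take $\theta=\gamma/(2C_2)$, where $C_2\ge1$ is the constant in (5.4), which does not depend on $\theta$. We then take $c_0=128C_1^4M$, with $C_1$ from Lemma 1. The letter $C$ denotes constants that do not depend on $n$, on $\lambda$ or on the law.

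Write $\mathcal E=n\|A\|^2+\Delta$. For $s>d/2$, (1.4), (2.2) and (U0) give

$$
nh^{2s}\asymp nr_n^2\asymp\Delta,\qquad K^{1/2}\le\Delta\le K,\qquad \frac\Delta N\asymp h^{2s-d}\to0,\qquad E[f_t^2|\mathcal F_{t-1}]\le\frac{C\mathcal E}n. \tag{5.1}
$$

5.2. *Proofs.* Lemmas 1–6 are stated and proved in the Appendix.

PROOF OF THEOREM 1. We have $1+x+x^4>1/2$ for all $x$. Under $H_0$,

$$E[1+z_{it}Y_t+z_{it}^4Y_t^4|\mathcal G_t]\le1+\sigma^4z_{it}^4.$$

So, for each $i$, the product over $t$ of the ratios in (2.1) has mean at most one. Hence $Ee^{\ell_n}\le\sum_i2^{-i}=1$. Markov's inequality gives $P(2\ell_n\ge x)\le e^{-x/2}$. $\square$

PROOF OF THEOREM 2. Take any sequence of laws in the class with $\|A\|\ge\rho_n$. Then $\Delta=o(\mathcal E)$.

*Step 1.* We show that

$$E\sum_tg_t^2\le C\Delta\mathcal E,\qquad E\sum_j|\langle B_{jn},A_j\rangle|=o(\mathcal E). \tag{5.2}$$

By Lemma 1 and the Cauchy–Schwarz inequality, any random $D_j\in H^p$ satisfy

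$$E\sum_j|\langle D_j,A_j\rangle|\le C\Big(\frac{\mathcal E}N\,E\sum_j\|D_j\|_H^2\Big)^{1/2}. \tag{5.3}$$

The right side is $o(\mathcal E)$ if $E\sum\|D_j\|_H^2=o(N\mathcal E)$. By (5.1), this holds in particular if $E\sum\|D_j\|_H^2\le C\Delta\mathcal E$.

In cases (a) and (b), Lemma 2 gives

$$E\Big[\sum_j\|b_j\|_H^2+\sum_{t\le n_1}g_t^2\Big]\le C(\Delta^2+\mathcal E)\le C\Delta\mathcal E.$$

In case (a), $B_{jn}=b_j+J\beta_j$ and $\Delta=K^{2/3}$. The part $b_j$ is covered by (5.3). For the other part, Lemma 1 gives

$$\sum_j\Big|\int\beta_j^\top A_j\Big|\le C\tau\sum_ja_j\le C\tau(K\mathcal E/N)^{1/2}\le CK\mathcal E^{1/2}/\Delta=C(\Delta\mathcal E)^{1/2}.$$

In case (b), $\Delta^4=K^2/\lambda$, and so

$$\frac1{\lambda N}\sum_j\|\beta_j\|^2\le\frac{pK\tau^2}{\lambda N}=\frac{pc_0^2K^2}{\lambda\Delta^2}=pc_0^2\Delta^2.$$

Now Lemma 4 and (5.3) give (5.2).

In case (c), $\Delta=K$. Lemma 3(i) gives the first part of (5.2). It also gives

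$$E\sum_j\|B_{jn}\|_H^2\le C(n+\mathcal E/\eta^2)=CN(\Delta+\mathcal E/\Delta)=o(N\mathcal E).$$

In case (d), $\Delta^2=K/\lambda$. Lemma 3(ii) gives

$$\frac1{\lambda N}E\sum_j\|\beta_j\|^2\le\frac{C(K+\mathcal E)}{\lambda}=C\Delta^2(1+\mathcal E/K)\le C\Delta\mathcal E,$$

and Lemma 4 and (5.3) apply again. This proves (5.2).

*Step 2.* We bound the signal at times when $w_t=0$. If $t\le n_1$, $w_t=0$ and $f_t\ne0$, then Rule 1 is in use and $x_t$ lies in one of the $p$ sets $\{|b|<m\}$ of its cell. These sets are $\mathcal F_{t-1}$-measurable, and each has measure at most $\theta$. By (U0) and Lemma 1,

$$E[f_t^21\{w_t=0\}|\mathcal F_{t-1}]\le C\theta K^{-1}\sum_ja_j^2\le C\theta\mathcal E/n.$$

There are at most $2\theta n$ later times when $n$ is large. By (5.1), therefore,

$$\sum_tE[f_t^21\{w_t=0\}|\mathcal F_{t-1}]\le C_2\theta\mathcal E=\gamma\mathcal E/2. \tag{5.4}$$

Since $f_t$ is bounded, the difference between $\sum f_t^21\{w_t=0\}$ and the left side of (5.4) is a martingale with variance $O(\mathcal E)$. Hence, on $\mathcal V$,

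$$\sum_tf_t^21\{w_t\ne0\}\ge\gamma\mathcal E/2-o_p(\mathcal E).$$

*Step 3.* By Lemma 1, $|\tilde f_t-f_t|\le Ch^s$ when $w_t\ne0$, and $\tilde f_t=0$ otherwise. By (5.1), $h^sE\sum|f_t|\le C(\Delta\mathcal E)^{1/2}$. The martingales $\sum\varepsilon_t\tilde f_t$ and $\sum\varepsilon_tg_t$ have variances $O(\mathcal E)$ and $O(\Delta\mathcal E)$. Combining these facts with (2.4), (5.2) and Step 2, we obtain

$$\sum_tg_tY_t\ge\gamma\mathcal E/2-o_p(\mathcal E)\qquad\text{on }\mathcal V. \tag{5.5}$$

*Step 4.* For all $x$, $\log(1+x+x^4)\ge x-x^2$. For $x\ge-1/2$ this follows from $\log(1+x)\ge x-x^2$. For $x<-1/2$ it follows from $x-x^2<\log(1/2)$. Also $\log(1+u^2)\le u$ for $u\ge0$. Thus, for each fixed $i$,

$$\ell_n\ge\frac{\sum g_tY_t}{2^i\Delta}-\frac{W}{4^i\Delta^2}-i\log2,\qquad W=\sum_tg_t^2(Y_t^2+\sigma^2).$$

By (5.2), $P(W>2^i\gamma\Delta\mathcal E/8)\le C2^{-i}$. By (5.5), on $\mathcal V$ and outside an event of probability $C2^{-i}+o(1)$,

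$$\ell_n\ge2^{-i}\gamma\mathcal E/(8\Delta)-i\log2\to\infty.$$

Hence $\limsup\mathrm{II}_n(\rho_n)\le C2^{-i}$ for every $i$. $\square$

PROOF OF THEOREM 3. Fix a smooth nonzero function $\varphi$, supported in the interior of $Q$, with $0\le\varphi\le1$. Put $\delta=\rho_n/\|\varphi\|$ and $\kappa=n\delta^2/\Delta$. Then $\delta=o(h^s)$ and $\kappa\to0$. For $\omega\in\{-1,1\}^K$, let

$$a_\omega(u)=\delta\sum_j\omega_j\varphi\{(u-u_j)/h\},$$

and write $a_+$ for this function when all signs are positive. For large $n$ these functions satisfy (A0), and $\|a_\omega\|=\rho_n$.

Draw $\omega$ uniformly. Let the $U_t$ be independent and uniform, and the $\varepsilon_t$ independent and standard normal. At each time, independently with probability $p\lambda$, we make a *random step*: $X_t$ is chosen uniformly from the coordinate vectors $e_1,\dots,e_p$. This ensures (X0). The remaining steps are specified below.

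Let $\mu_j$ be the current posterior mean of $\omega_j$, given the observations and any stopping decisions made so far. In both constructions the posterior remains a product over cells. An observation in $I_j$ has two possible means $f_+$ and $f_-$, with $|f_+-f_-|\le2\delta$. It changes the log odds of $\omega_j$ by

$$(f_+-f_-)\{Y_t-(f_++f_-)/2\}.$$

Since $\mu_j$ is the hyperbolic tangent of half the log odds, the expected squared change of $\mu_j$ is at most $\delta^2(1+\delta^2)\le2\delta^2$. The expected sum of the squared changes caused by observations is therefore at most

$$q=2N\delta^2=2\kappa\Delta/K.$$

Let $m_t$ be the posterior mean of $f_t$ just before $Y_t$ is observed. We shall use that $\lambda\Delta^2\le K$ in both classes.

*One-arm designs.* Take $A=a_\omega e_1$, and put

$$\nu_1=\Delta^{-1/2},\qquad \nu_2=\min\{1,(\lambda\Delta)^{-1/2}\}.$$

By (2.2), $\nu_1\le\nu_2$ and $\nu_1\nu_2\ge\Delta/K$. Apply the stopping rule of Lemma 6 in each cell. Except at random steps, take $X_t=e_1$ if the current cell has not been stopped, and $X_t=0$ otherwise. For each fixed $\omega$ this is a feedback rule of the one-arm class. By Lemma 6,

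$$\sum_tEm_t^2\le n\delta^2\{\nu_1^2+\lambda(2\nu_2^2+2q)\}\le\kappa(3+4\kappa)\to0.$$

Each cell is stopped with probability at most $q/(\nu_1\nu_2)\le2\kappa$. Thus only $o_p(n)$ observations fall in stopped cells.

*General designs.* Put $\zeta^2=\kappa^{1/2}\Delta/K$, so that $\zeta\to0$. Take $A=a_\omega e_1+\zeta a_+e_2$. Except at random steps, when $U_t\in I_j$, take

$$X_t=\{e_1-(\mu_j/\zeta)e_2\}\,1\{|\mu_j|\le\zeta\}.$$

At these steps $f_t=\delta\varphi(x_t)(\omega_j-\mu_j)1\{|\mu_j|\le\zeta\}$, so $m_t=0$. Only the random steps contribute, and $E\mu_j^2\le q$ at all times. Hence

$$\sum_tEm_t^2\le n\delta^2\lambda(q+\zeta^2)\le\kappa(2\kappa+\kappa^{1/2})\to0.$$

Also $P(|\mu_j|>\zeta)\le2\kappa^{1/2}$ at all times. Thus $X_t=0$ for only $o_p(n)$ observations.

In both constructions $\rho_n\le\|A\|=\{1+o(1)\}\rho_n$, and the law of large numbers gives

$$\sum_tf_t^2\ge\{1-p\lambda-o_p(1)\}n\rho_n^2.$$

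Since $1-p\lambda\ge1/2>\gamma$, the event $\mathcal V$ has probability tending to one, on average over $\omega$. Moreover $|f_t|\le2\delta$, and $n\delta^4\le C\Delta h^{2s}\le Ch^{2s-d}\to0$.

Let $\bar P$ and $P_0$ be as in Lemma 5. By that lemma and Pinsker's inequality, their total variation distance tends to zero. Under $P_0$, the conditional law of $(U_t,X_t)$ given the earlier observations is a mixture of those used above. It therefore has a uniform $U$-marginal and satisfies (X0), and also (X1) in the one-arm case. So $P_0$ is a null law of the class. For any level-$\alpha$ test,

$$\mathrm{II}_n(\rho_n)\ge\bar P(\text{accept})-o(1)\ge1-\alpha-o(1).\qquad\square$$

PROOF OF THEOREM 4. Define $h$, $K$ and $N$ from the new $r_n$. Put

$$\Delta=nh^{2s},\qquad \eta=K/(n\Delta)^{1/2},\qquad \tau=c_0/\eta,\qquad G=n^{1/2-s/d}.$$

With $y=s/d$, the quantities $K$, $N$, $\Delta$ and $G^2$ are of order $n^{c/(1+3y)}$, where $c$ equals $1+y$, $2y$, $1+y-2y^2$ and $1+y-6y^2$, respectively. Since $0<y<1/2$,

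$$n\eta^2\asymp\Delta^2/G^2,\qquad G^2=o(\Delta),\qquad \Delta=o(G^2N),\qquad Nh^{3s}\asymp n^{-s/d}. \tag{5.6}$$

*Upper bound.* Fix $s_1\in(s,d/2)$ and put $R=N^{1/d}$. Let $H$ consist of the functions $P+T$ on $Q$. Here $P$ is a polynomial of degree at most $\lceil s\rceil-1$, and $T$ is a trigonometric polynomial of period 2 with frequency indices $|l|\le R$. Define

$$\|b\|_H^2=C\inf_{b=P+T}\Big\{\|P\|^2+R^{d-2s_1}\sum_l(1+|l|)^{2s_1}|\hat T(l)|^2\Big\}.$$

Since $\sum_{|l|\le R}(1+|l|)^{-2s_1}=O(R^{d-2s_1})$, the constant can be chosen so that $\|b\|_\infty\le\|b\|_H$. Lemma 2 uses no other property of the norm. It gives

$$E\Big[\sum_j\|b_j\|_H^2+\sum_tg_t^2\Big]\le V:=C(\Delta^2/G^2+\mathcal E)\le C\Delta\mathcal E.$$

Extend the Taylor remainder of $A_j$ to a periodic function with Hölder norm $O(h^s)$. Replace this remainder by its de la Vallée Poussin approximation $T$ with frequencies at most $R$, and call the resulting function $\tilde A_j$. Summing over dyadic frequency blocks gives

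$$\sum_l(1+|l|)^{2s_1}|\hat T(l)|^2\le Ch^{2s}R^{2(s_1-s)}.$$

Therefore

$$\|A_j-\tilde A_j\|_\infty\le C(h/R)^s=Cn^{-s/d},\qquad \sum_j\|\tilde A_j\|_H^2\le C(\mathcal E/N+G^2).$$

Use (2.4) with $\tilde A_j$ in place of $A_j$. We still have $|\tilde f_t-f_t|\le Ch^s$ when $w_t\ne0$. The left side of (2.4) changes by at most $CG(\sum g_t^2)^{1/2}$. This change and $\sum|\langle b_j,\tilde A_j\rangle|$ have expectations at most $C\{V(G^2+\mathcal E/N)\}^{1/2}$, which is $o(\mathcal E)$ by (5.6). Finally,

$$\sum_j\Big|\int\beta_j^\top\tilde A_j\Big|\le C\tau(K\mathcal E/N)^{1/2}\le C(\Delta\mathcal E)^{1/2}.$$

Steps 2–4 of the proof of Theorem 2 now apply without change.

*Lower bound.* Enlarging $\rho_n$ shrinks the alternative, so we may assume $\rho_n\ge r_n/\log n$. Choose $\varphi$ equal to one on a set of measure at least $0.9$, and put $\delta=2\rho_n/\|\varphi\|$.

Take a second grid of cubes of side $h'\asymp n^{-1/d}$, with $nh'^d\le0.1$. On it form a function like $a_\omega$, with new independent signs and amplitude $\delta'=ch'^s$. Let $A$ be the sum of this function and $a_\omega$, multiplied by $e_1$. For small $c$ and large $n$, (A0) holds. Also $\delta'=o(\delta)$, so $\|A\|=\{2+o(1)\}\rho_n$. Let $Y_t=\pm1$ have conditional mean $f_t$.

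Apply Lemma 6 in each cell $I_j$ with $\nu_1=0.1\,\delta'/\delta$ and $\nu_2=1$. Take $X_t=0$ unless all three of the following hold:

- the cell $I_j$ containing $U_t$ has not been stopped;
- $U_t$ is the first point in its small cube;
- the bump of that small cube equals one at $U_t$.

In that case, let $\omega'$ be the sign of the small cube. Take $X_t=e_1$ with probability

$$\{1-\omega'\delta\varphi(x_t)\mu_j/\delta'\}/1.1,$$

and $X_t=0$ otherwise.

The sign $\omega'$ is used only once. Averaged over $\omega'$, the probability above is constant, so $X_t$ carries no information about $\omega$. Given $X_t=e_1$, the mean of $\omega'$ is $-\delta\varphi(x_t)\mu_j/\delta'$. Given also $\omega_j$, the mean of $Y_t$ is then $\delta\varphi(x_t)(\omega_j-\mu_j)$. Under the mixture over all signs, each $Y_t$ is therefore a fair sign given $(U_t,X_t)$ and the earlier observations. Thus the mixture is itself a null law.

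An observation changes $\mu_j$ by $\delta\varphi(x_t)(1-\mu_j^2)Y_t$ or by zero, so Lemma 6 applies with $q=N\delta^2$. By (5.6), a cell is stopped with probability at most $10N\delta^3/\delta'=o(1)$. Apart from stopping, $X_t=0$ has conditional probability at most $0.1+0.1+0.2$. Hence

$$\sum_tf_t^2\ge n\delta^2\{\|\varphi\|^2-0.4-o_p(1)\}\ge\{5/9-o_p(1)\}\,n\|A\|^2.$$

So $\mathcal V$ has probability tending to one, and the conclusion follows as in Theorem 3. $\square$

## APPENDIX

LEMMA 1. *There is $C_1=C_1(\theta)\ge1$ such that $|v_{S,x}|\le C_1$ whenever $|S|\ge\theta$. Under* (A0), *for such $S$,*

$$\Big|\int v_{S,x}A_j-A_j(x)\Big|\le Ch^s.$$

*Moreover, with $a_j=\|A_j\|+h^s$ and constants not depending on $\theta$,*

$$\|A_j\|_\infty\le Ca_j,\qquad N\sum_ja_j^2\le C\mathcal E,$$

*and $\|A_j\|_H\le Ca_j$ when $s>d/2$.*

PROOF. A nonzero polynomial vanishes only on a null set. By compactness there is $u>0$ such that $|\{|c^\top\Phi|\le u\}|\le\theta/2$ for all unit vectors $c$. Hence the eigenvalues of $\int_S\Phi\Phi^\top$ are at least $\theta u^2/2$, which bounds $v_{S,x}$.

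By Taylor's theorem, $A_j$ is a polynomial of degree at most $\lceil s\rceil-1$ plus a remainder with $C^s(Q)$ norm at most $Ch^s$. The weights reproduce the polynomial, which gives the second claim.

All norms on these polynomials are equivalent, so $\|A_j\|_{C^s}\le Ca_j$. The space $C^s(Q)$ embeds in the Sobolev space of any order $s'<s$. Finally, $\sum_j\|A_j\|^2=K\|A\|^2$ and $nh^{2s}\le C\Delta$. $\square$

LEMMA 2. *Under Rule* 1,

$$E\Big[\sum_j\|b_j\|_H^2+\sum_{t\le n_1}g_t^2\Big]\le C(n\eta^2+\mathcal E).$$

PROOF. On $(-\tau,\tau)$, define the nonnegative convex function

$$\psi(u)=c_0\{-\log(1-|u|/\tau)-|u|/\tau\},\qquad \psi''(u)=\frac{c_0}{(\tau-|u|)^2}.$$

For the decomposition (2.6), we have $\psi'(\beta)=b$ and $\tau-|\beta|=c_0/(\eta+|b|)$. Put

$$\Psi(B)=\tfrac12\|b\|_H^2+\int\psi(\beta).$$

If $B=\tilde b+J\tilde\beta$ is any other decomposition with $|\tilde\beta|<\tau$, then

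$$\Psi(B)\le\tfrac12\|\tilde b\|_H^2+\int\psi(\tilde\beta). \tag{A.1}$$

This follows from convexity, since $\langle b,\tilde b-b\rangle+\int\psi'(\beta)(\tilde\beta-\beta)=0$.

Consider the coordinate updated at time $t$. Write $g=g_t$, $x=x_t$ and $z=\xi Y_t$. Suppose first that $|b(x)|\ge m$, and put $v=v_{S,x}$ and $\bar m=\eta+m$. The new balance is

$$B'=B-g\xi k_x+zJv,$$

and $\langle b,g\xi k_x\rangle=2g^2$. We apply (A.1) to $B'$ in one of two ways.

If $|z|\le c_0/(2C_1\bar m)$, take $\tilde b=b-g\xi k_x$ and $\tilde\beta=\beta+zv$. On $S$, which supports $v$, we have $\tau-|\beta|\ge c_0/\bar m$. The segment from $\beta$ to $\tilde\beta$ therefore stays at distance at least $c_0/(2\bar m)$ from $\pm\tau$, and $\psi''\le4\bar m^2/c_0$ along it. Hence

$$\Psi(B')-\Psi(B)\le-\tfrac32g^2+z\int bv+\frac{2C_1^2\bar m^2z^2}{c_0}.$$

Otherwise take $\tilde b=b-g\xi k_x+zJv$ and $\tilde\beta=\beta$. Since $\|Jv\|_H\le C_1$,

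$$\Psi(B')-\Psi(B)\le-g^2+z\int bv+C_1^2z^2,$$

and in this case $z^2\le4C_1^2\bar m^2z^4/c_0^2$. In both cases,

$$\Psi(B')-\Psi(B)\le-g^2+z\int bv+\frac{4C_1^4\bar m^2}{c_0}(z^2+z^4). \tag{A.2}$$

We have $E[z|\mathcal G_t]=\xi f_t$, $E[z^2+z^4|\mathcal G_t]\le M\xi^2$ and $|\int bv|\le C_1m$. Because $|b(x)|\ge m$, we also have $|\xi|m\le2|g|$ and $\xi^2\bar m^2\le2\eta^2+8g^2$. By (A.2) and the choice of $c_0$,

$$
\begin{aligned}
E[\Psi(B')-\Psi(B)|\mathcal G_t]&\le-g^2+2C_1|g||f_t|+\tfrac14g^2+\eta^2\\
&\le-\tfrac12g^2+4C_1^2f_t^2+\eta^2.
\end{aligned}
$$

If $|b(x)|<m$, the same bound follows from the first decomposition with $v=0$. Sum over time, cells and coordinates, and use $\Psi(0)=0$ and $E\sum f_t^2\le C\mathcal E$. $\square$

LEMMA 3. (i) *Under Rule* 2, *for large $n$,*

$$E\Big[\eta^2\sum_j\|B_{jn_1}\|_H^2+\sum_{t\le n_1}g_t^2\Big]\le C(n\eta^2+\mathcal E).$$

(ii) *Under Rule* 3, $E\sum_j\|\beta_j\|^2\le CN(K+\mathcal E)$.

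PROOF. (i) At time $t$, $\eta^2\sum_j\|B_j\|_H^2/2$ increases by at most

$$(Y_t-g_t)g_t+p\eta^2(Y_t^2+g_t^2).$$

By (5.1), $\eta^2\le\Delta/N\to0$. Once $p\eta^2\le1/4$, the conditional mean of this bound is at most $f_t^2/2-g_t^2/4+pM\eta^2$. Sum over $t$.

(ii) Let $N_j$ be the number of visits to $I_j$. By (U0), $EN_j\le\Lambda N$ and $EN_j^2\le CN^2$. The part of $\beta_j$ containing the errors is a martingale with expected squared norm at most $CN$. The remaining part has norm at most $Ca_jN_j$. Apply Lemma 1. $\square$

LEMMA 4. *Under Rule* 4,

$$E\Big[\sum_j\|B_{jn}\|_H^2+\tfrac12\sum_{t>n_1}g_t^2\Big]\le E\sum_j\|b_j\|_H^2+\frac C{\lambda N}E\sum_j\|\beta_j\|^2.$$

PROOF. Put $D_{jt}=B_{jt}-\{(n-t)/n_2\}J\beta_j$. Then $D_{jn_1}=b_j$, $D_{jn}=B_{jn}$, and

$$c_{jt}=D_{j,t-1}+J\beta_j/n_2,\qquad D_{jt}=c_{jt}-1\{U_t\in I_j\}g_tX_tk_{x_t}.$$

The first identity gives

$$\|c_{jt}\|_H^2-\|D_{j,t-1}\|_H^2\le\frac2{n_2}\int\beta_j^\top c_{jt}\le\frac{\lambda}{2pK}\|c_{jt}\|^2+\frac{2pK}{\lambda n_2^2}\|\beta_j\|^2.$$

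The second gives

$$\|D_{jt}\|_H^2\le\|c_{jt}\|_H^2-pg_t^21\{U_t\in I_j\}.$$

Since $c_{jt}$ is $\mathcal F_{t-1}$-measurable, (X0) yields

$$E[pg_t^21\{U_t\in I_j\}|\mathcal F_{t-1}]\ge\frac{\lambda}{pK}\|c_{jt}\|^2.$$

Thus half of the decrease absorbs the term in $\|c_{jt}\|^2$. Sum over $t$ and $j$, and use $n_2\ge\theta n$. $\square$

LEMMA 5. *Under a prior, suppose that $Y_t=f_t+\varepsilon_t$, where $|f_t|\le c\le1$ and $\varepsilon_t$ is standard normal and independent of everything generated earlier. Let $m_t$ be the conditional mean of $f_t$ given a $\sigma$-field containing $(U_t,X_t)$ and the earlier observations. Let $\bar P$ be the marginal law of the observations. Define $P_0$ by keeping the conditional laws of $(U_t,X_t)$ given the earlier observations, and making each $Y_t$ conditionally standard normal. Then*

$$\mathrm{KL}(\bar P,P_0)\le\sum_tEm_t^2+nc^4.$$

PROOF. By the chain rule, only the conditional laws of the $Y_t$ contribute. Let $f$ and $f'$ be independent draws from the law of $f_t$ given $(U_t,X_t)$ and the earlier observations. The conditional Kullback–Leibler divergence is at most the $\chi^2$-divergence, which is

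$$Ee^{ff'}-1\le(Ef)^2+c^4.$$

By Jensen's inequality, the expectation of the first term is at most $Em_t^2$. $\square$

The last lemma uses the splitting construction of Aumann and Maschler (1995).

LEMMA 6. *Let $\omega$ be a uniform random sign. Suppose that the expected sum of the squared changes of its posterior mean $\mu$ caused by a finite sequence of observations is at most $q$, whatever stopping decisions are announced. Let $0<\nu_1\le\nu_2\le1$. For each value of $\omega$ there is a randomized stopping rule such that, with the decisions included in the posterior:*

(i) *$|\mu|\le\nu_1$ just before each observation, as long as the rule has not stopped;*

(ii) *the rule stops with probability at most $q/(\nu_1\nu_2)$;*

(iii) *$E\mu^2\le2\nu_2^2+2q$ at all times, even if observations continue after stopping.*

PROOF. After each observation, continue if $|\mu|\le\nu_1$. Otherwise stop if $|\mu|\ge\nu_2$. In the remaining case, put $y_i=\nu_i\operatorname{sign}\mu$ and write $\mu=(1-\pi)y_1+\pi y_2$. Stop with probability

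$$\pi(1+\omega y_2)/(1+\omega\mu).$$

This lies in $[0,1]$, because $1+\omega\mu=(1-\pi)(1+\omega y_1)+\pi(1+\omega y_2)$. By Bayes' rule, the posterior mean becomes $y_2$ on stopping and $y_1$ otherwise. This proves (i).

Let $F(u)=u^2/(2\nu_1)$ for $|u|\le\nu_1$, and $F(u)=|u|-\nu_1/2$ otherwise. The posterior mean is a martingale, so $F(\mu)$ is a nonnegative submartingale. A stopping decision does not change its expectation, because $F$ is linear between $y_1$ and $y_2$. Since $F''\le1/\nu_1$, the observations raise its expectation by at most $q/(2\nu_1)$ in total. At stopping, $F(\mu)\ge\nu_2/2$. Doob's inequality gives (ii).

The function $(|u|-\nu_2)_+^2$ vanishes between $y_1$ and $y_2$, and its second derivative is at most 2. The same argument gives $E(|\mu|-\nu_2)_+^2\le q$, which implies (iii). $\square$
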